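\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Div}{div}
\title{A single measurement determines the interface in two-phase Navier--Stokes flow with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the inverse problem of finding moving drops in a viscous incompressible fluid from the velocity in a small ball. The flow obeys the two-phase Navier--Stokes equations with surface tension and is driven by one localized force, which is switched on during the observation. The container, the number and shapes of the drops, their material constants and the initial velocity are unknown. If the densities of the two fluids differ, we prove that one measurement with any nonzero force $a(t)g(x)$, $\int g\,dx\ne0$, determines the container, the interface and the density of the drops. There are also smooth, arbitrarily small forces for which this holds for all material constants, even if the two fluids have the same density and viscosity. When the viscosity of the drops and the surface tension are known, the whole flow is determined. The proof compares the forced flow with its unforced continuation after a transformation to a fixed interface.
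\end{abstract}

{\bf Keywords.} inverse problem, single measurement, two-phase flow, free boundary, surface tension, maximal regularity, unique continuation

\section{Introduction}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary that is filled with two immiscible viscous fluids. At time $t$ the first fluid forms finitely many drops. Their union $\Omega_1(t)\Subset\Omega$ is bounded by a closed hypersurface $\Gamma(t)$, which may be empty. The second fluid occupies $\Omega_2(t)=\Omega\setminus\overline{\Omega_1(t)}$. We assume that this set is connected, so that each drop has a connected boundary. The density $\rho$ and the viscosity $\mu$ take constant values $\rho_i,\mu_i>0$ in $\Omega_i(t)$, and $\sigma>0$ is the surface tension. We write $\nu$ for the outer normal of $\Omega_1(t)$, $\kappa=-\Div_\Gamma\nu$ for the curvature, $V_\Gamma$ for the normal velocity, and $[\,\cdot\,]$ for the trace from $\Omega_2(t)$ minus the trace from $\Omega_1(t)$. With $(\nabla u)_{ij}=\partial_ju_i$ and $E(u)=\frac12(\nabla u+\nabla u^\top)$, the velocity $u$ and the pressure $\pi$ satisfy
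\begin{equation}\label{NS}
\begin{aligned}
\rho(\partial_tu+u\cdot\nabla u)-\mu\Delta u+\nabla\pi=f,\quad \Div u&=0&&\text{in }\Omega\setminus\Gamma(t),\\
-[2\mu E(u)-\pi\Id]\nu=\sigma\kappa\nu,\quad [u]=0,\quad V_\Gamma&=u\cdot\nu&&\text{on }\Gamma(t),\\
u&=0&&\text{on }\partial\Omega.
\end{aligned}
\end{equation}
Here $t$ ranges over a bounded open interval $J\ni0$. The force $f$ vanishes for $t<0$ and acts in a closed ball $K\subset\Omega_2(t)$.

We ask whether the values of $u$ on $J\times B$, where $B$ is a small ball in the second fluid, determine $\Gamma(t)$. The initial state is unknown, so the experiment cannot be repeated with another force. We therefore allow only one measurement.

The direct problem is locally well-posed, see \cite{Denisova,PS,KPW,PSbook}. We work in the $L_p$-setting of K\"ohne, Pr\"uss and Wilke \cite{KPW}. For small data and a nearly flat interface, Diehl, Haubner, Ulbrich and Ulbrich \cite{DHUU} proved that the solution is differentiable with respect to the force.

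Geometric inverse problems for fluids have mainly been studied for rigid obstacles. A fixed obstacle in a viscous fluid is determined by one measurement \cite{ACFKO,DFO}, and the enclosure method extracts information on its position \cite{Ikehata}. A moving convex body in a quasi-stationary Stokes flow is identified in \cite{CST}, whereas some bodies moving in a perfect fluid cannot be located \cite{CMM}. In these problems the obstacle imposes a boundary condition on the surrounding fluid. A drop is instead a penetrable inclusion of variable shape. For scalar elliptic and parabolic equations such inclusions are determined by infinitely many measurements \cite{Isakov,EI}, while the classical results for one measurement require special shapes such as convex polyhedra \cite{FI}. Infinitely many measurements are also used to find a smooth viscosity \cite{LUW}, the manifold carrying a Navier--Stokes flow \cite{KOZ}, and the obstacle and contact set in the obstacle problem \cite{CLLOZ}. We are not aware of an earlier uniqueness result for the inverse problem for \eqref{NS}, with any number of measurements.

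In this paper we prove uniqueness with one measurement, see Theorem \ref{thm:main}. There is no restriction on the number or the shapes of the drops, and no smallness assumption on the flow. The container may be unknown, and $J$, $K$ and $B$ may be arbitrarily small. If $\rho_1\ne\rho_2$, the force need not be designed: every $f=a(t)g(x)$ that starts at $t=0$ and has $\int g\,dx\neq0$ will do, however flat or oscillatory $a$ is. We also construct one smooth force that works for all material constants. This includes the case $\rho_1=\rho_2$, $\mu_1=\mu_2$, in which a drop can be seen only through its surface tension. The data determine $\rho_1$ as well. We do not recover $\mu_1$ and $\sigma$. They are not needed to find the interface, and if they are known, then the flow inside the drops is determined too. Without a force uniqueness fails, since spherical drops at rest are invisible.

The proof rests on the fact that the pressure reacts to the force at once and in the whole container. To leading order this reaction solves an elliptic transmission problem. At an interface it produces a thin layer of vorticity, as in the classical description of a flow started from rest \cite{Batchelor}. If two different configurations gave the same data, the outer flow of one of them would extend across a piece of its boundary. We show that the vorticity is then too regular for such a layer to exist, unless the leading part of the pressure satisfies a differential equation on that piece. Our assumptions on $f$ exclude this.

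The principle that an extension across the boundary forces additional regularity appears in \cite{AI} and is related to corner scattering \cite{BPS}. Here it is applied to regularity in time. We compare forced and unforced flows by maximal regularity on a fixed domain, as in \cite{KPW,DHUU}, and we estimate the pressure by a duality argument from \cite{KPW}. Inputs that contain infinitely many spatial profiles were used for linear equations in \cite{CY,KLLY}.

Section \ref{sec:trafo} contains the transformed problem and the two theorems that we quote. In section \ref{sec:response} we compute the leading part of the response to the force. Section \ref{sec:transparent} treats points of the interface across which the outer flow extends. The uniqueness theorem and its consequences are proved in section \ref{sec:unique}.

\section{Transformation to a fixed interface}\label{sec:trafo}
We fix $p>n+2$ and assume $f\in L_p(J\times\R^n)$. Scalar and vector valued spaces are denoted by the same symbols. Let $\Sigma\subset\Omega$ be a smooth closed hypersurface with normal $\nu_\Sigma$, signed distance $d$ and nearest point projection $s$. If $\Gamma(t)$ is the normal graph of a small function $h(t,\cdot)$ over $\Sigma$, then the Hanzawa transformation
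\[
\Theta(t,y)=y+\chi(d(y))\,h(t,s(y))\,\nu_\Sigma(s(y))
\]
maps $\Sigma$ onto $\Gamma(t)$. Here $\chi$ is a cutoff function with small support that equals $1$ near $0$. We call the support of $\chi\circ d$ the \emph{collar}. Outside the collar $\Theta$ is the identity. We set $\hat u=u\circ\Theta$, $\hat\pi=\pi\circ\Theta$, $M=(\nabla\Theta)^{-1}$ and $\cD=M^\top\nabla$.

For a bounded interval $I$ let
\begin{align*}
\E_1&=\{\hat u\in W^1_p(I;L_p(\Omega))\cap L_p(I;W^2_p(\Omega\setminus\Sigma)):[\hat u]=0,\ \hat u|_{\partial\Omega}=0\},\\
\E_2&=L_p(I;\dot W^1_p(\Omega\setminus\Sigma)),\\
\E_3&=W_p^{1/2-1/(2p)}(I;L_p(\Sigma))\cap L_p(I;W_p^{1-1/p}(\Sigma)),\\
\E_4&=W_p^{2-1/(2p)}(I;L_p(\Sigma))\cap W^1_p(I;W_p^{2-1/p}(\Sigma))\cap L_p(I;W_p^{3-1/p}(\Sigma)),\\
\F&=W_p^{1-1/(2p)}(I;L_p(\Sigma))\cap L_p(I;W_p^{2-1/p}(\Sigma)).
\end{align*}
The space $\E(I)$ consists of all $z=(\hat u,\hat\pi,h)\in\E_1\times\E_2\times\E_4$ with $[\hat\pi]\in\E_3$, and its norm includes that of $[\hat\pi]$. Pressures that differ by a function of time are identified. The standard trace and embedding theorems \cite{PSbook} give bounded maps
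\[
z\mapsto(\hat u|_\Sigma,h,\nabla h,\partial_th)\in\F,\qquad z\mapsto Z:=([\mu\nabla\hat u],[\hat\pi],\nabla^2h)\in\E_3,
\]
and, for some $\theta\in(0,1)$,
\begin{equation}\label{emb}
\E_1\hookrightarrow C^\theta(\bar I;W^1_\infty(\Omega)),\quad \E_3\hookrightarrow C^\theta(\bar I;C(\Sigma)),\quad \F\hookrightarrow C^\theta(\bar I;C^1(\Sigma)).
\end{equation}
A solution of \eqref{NS} is called \emph{strong} if every time in $J$ has a neighbourhood $I$ on which $z\in\E(I)$ for a suitable $\Sigma$. This is the class used in \cite{KPW}, and it does not depend on the choice of $\Sigma$ and $\chi$. The velocity of a strong solution is Lipschitz continuous in space, and its flow transports $\Gamma(t)$ and $\Omega_i(t)$.

For $b\in\F$ we introduce the linear operator
\begin{multline*}
Lz=\bigl(\rho\partial_t\hat u-\mu\Delta\hat u+\nabla\hat\pi,\ \Div\hat u,\\
-[2\mu E(\hat u)-\hat\pi\Id]\nu_\Sigma-\sigma(\Delta_\Sigma h)\nu_\Sigma,\ \partial_th-\hat u\cdot\nu_\Sigma+b\cdot\nabla h\bigr).
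\end{multline*}
By \cite[Section 2]{KPW} and the Piola identity, \eqref{NS} becomes
\begin{equation}\label{trans}
Lz=\bigl(f\circ\Theta+N_1(z),\ \Div N_2(z),\ N_3(z),\ N_4(z)\bigr),
\end{equation}
where
\begin{align*}
N_1(z)&=\mu(\cD\cdot\cD-\Delta)\hat u+(\nabla-\cD)\hat\pi+\rho\bigl((\partial_t\Theta-\hat u)\cdot\cD\bigr)\hat u,\\
N_2(z)&=(\Id-\det(\nabla\Theta)M)\hat u,\\
N_3(z)&=A_1(h,\nabla h)Z+A_2(h,\nabla h),\\
N_4(z)&=(b-A_3(h)\hat u)\cdot\nabla h.
\end{align*}
The $A_i$ are smooth functions of their arguments and of the point on $\Sigma$, with $A_1(0,0)=0$ and $A_3(0)=\Id$. By the Piola identity, $\Div N_2$ contains no derivatives of $\det(\nabla\Theta)M$.

\begin{theorem}\label{thm:KPW}
a) Let $R=(R_1,\dots,R_4)$ vanish near the left endpoint of $I$, let $R_2\in L_p(I;W^1_p(\Omega))$ vanish on $\partial\Omega$, and suppose that
\[
\|R\|_I:=\|R_1\|_{L_p(L_p)}+\|R_2\|_{W^1_p(L_p)}+\|\Div R_2\|_{L_p(W^1_p(\Omega\setminus\Sigma))}+\|R_3\|_{\E_3}+\|R_4\|_{\F}
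\]
is finite. Then $Lz=(R_1,\Div R_2,R_3,R_4)$ has a unique solution $z\in\E(I)$ with zero initial values, and $\|z\|_{\E(I)}\le C\|R\|_I$.

b) For every strong solution with $f=0$ for $t<0$ there are $\tau_0>0$ and a strong solution $(u^0,\pi^0,\Gamma^0)$ of the unforced problem on $(-\tau_0,\tau_0)$ that agrees with it for $t\le0$. The hypersurfaces $\Gamma^0(t)$ are real analytic, and $u^0$ is real analytic in $(t,x)$ away from the interface and the wall.
\end{theorem}
\begin{proof}
Part a) is contained in \cite[Thm.~3.1]{KPW}. For b) see \cite[Sections 4 and 5]{KPW} and \cite[Chapter 9]{PSbook}.
\end{proof}

\begin{theorem}\label{thm:UC}
Let $O\subset\R^n$ be a bounded domain, $a_1\in L_\infty(I\times O)$ and $a_2\in C(\bar I;W^1_p(O))$. Let $w\in L_2(I;H^1_{loc}(O))$ and $r\in L_{2,loc}(I\times O)$ solve
\begin{equation}\label{Oseen}
\rho(\partial_tw+a_1\cdot\nabla w+w\cdot\nabla a_2)-\mu\Delta w+\nabla r=0,\qquad\Div w=0
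\end{equation}
with constants $\rho,\mu>0$. If $w=0$ on $I\times O'$ for a nonempty open set $O'\subset O$, then $w=0$.
\end{theorem}
\begin{proof}
See \cite{Fabre}, which extends \cite{FL}.
\end{proof}

\section{The response of the flow to the force}\label{sec:response}
\subsection{Estimates for the transformed problem}
We consider a strong solution and its unforced continuation from Theorem \ref{thm:KPW}. As reference surface we take the analytic hypersurface $\Sigma=\Gamma(0)$, with a collar that does not meet $K$. Then $h(0)=h^0(0)=0$ and $f\circ\Theta=f$. We put
\[
I=(-\tau_0,\tau_0),\qquad I_\tau=(-\tau_0,\tau),\qquad F(\tau)=\|f\|_{L_p((0,\tau)\times K)},\qquad 0<\tau<\tau_0.
\]
For a quantity $Y$ associated with the forced flow, $Y^0$ is the same quantity for the unforced flow, and $\delta Y$ is the difference of their pullbacks. Thus $\delta u=\hat u-\hat u^0$ and $\delta h=h-h^0$. All these differences vanish for $t\le0$. Constants may depend on the solutions but not on $\tau$, and $\tau_0$ will be decreased finitely many times. The embedding constants in \eqref{emb} are uniform for the intervals $I_\tau$, whose lengths lie between $\tau_0$ and $2\tau_0$.

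We choose $b=\hat u^0|_\Sigma$ and set $R_i=N_i(z)-N_i(z^0)$. Then
\begin{equation}\label{diff}
L\,\delta z=(f+R_1,\ \Div R_2,\ R_3,\ R_4).
\end{equation}
Finally, with all norms taken over $I_\tau$, let
\[
S(\tau)=\|\delta u\|_{L_\infty(W^1_\infty)}+\|[\delta\pi]\|_{L_\infty(L_\infty)}+\|\delta h\|_{L_\infty(C^2)}+\|\partial_t\delta h\|_{L_\infty(C^1)}.
\]

\begin{lemma}\label{lem:Lip}
For small $\tau$ we have
\[
\|\delta z\|_{\E(I_\tau)}\le CF(\tau),\qquad S(\tau)+\|R\|_{I_\tau}\le C\tau^\theta F(\tau).
\]
\end{lemma}
\begin{proof}
Write $e=\|\delta z\|_{\E(I_\tau)}$. Since $\delta z=0$ for $t\le0$, \eqref{emb} gives $S(\tau)\le C\tau^\theta e$. We claim that
\begin{equation}\label{Rsmall}
\|R\|_{I_\tau}\le C\tau^\theta e.
\end{equation}
On $(0,\tau)$ we have $|M-\Id|\le C\tau$. Expanding the differences in $R_1$, $R_2$, $\partial_tR_2$, $\Div R_2$ and $\nabla\Div R_2$, we find two kinds of terms. Those of the first kind contain one of $\partial_t\delta u$, $\nabla^2\delta u$, $\nabla\delta\pi$, multiplied by a factor of size $O(|M-\Id|)$. Those of the second kind are bounded pointwise by
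\[
CS(\tau)\bigl(1+|\partial_t\hat u^0|+|\nabla^2\hat u^0|+|\nabla\hat\pi^0|\bigr).
\]
This proves \eqref{Rsmall} for $R_1$ and $R_2$.

Let $\X$ be $\E_3$ or $\F$ over $I_\tau$. If $m,w\in\X$ and $w=0$ for $t\le0$, then
\begin{equation}\label{product}
\|mw\|_\X\le C\bigl(\|m\|_{L_\infty((0,\tau)\times\Sigma)}\|w\|_\X+\|w\|_{L_\infty}\|m\|_\X\bigr).
\end{equation}
For the spatial norms this is the usual product estimate \cite{RS}. For the Slobodetskii seminorm in time it follows by writing, for $t'<t$,
\[
(mw)(t)-(mw)(t')=m(t)(w(t)-w(t'))+w(t')(m(t)-m(t')).
\]
If $m(0)=0$, then \eqref{emb} bounds the right hand side of \eqref{product} by $C\tau^\theta\|m\|_\X\|w\|_\X$. This applies to the term $A_1(h,\nabla h)\delta Z$ in $R_3$ and to each of the three terms of
\[
R_4=(\hat u^0-A_3(h)\hat u)\cdot\nabla\delta h-A_3(h)\delta u\cdot\nabla h^0-(A_3(h)-A_3(h^0))\hat u^0\cdot\nabla h^0.
\]
The other terms of $R_3$ are products of elements of the algebra $\E_3$ with $(\delta h,\nabla\delta h)$, and
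\[
\|(\delta h,\nabla\delta h)\|_{\E_3}\le C\|(\delta h,\nabla\delta h)\|_{W^1_\infty(I_\tau\times\Sigma)}\le CS(\tau).
\]
Hence \eqref{Rsmall} holds.

We extend the right hand side of \eqref{diff} from $I_\tau$ to $I$ by even reflection at $t=\tau$. Theorem \ref{thm:KPW} a) on $I$ and uniqueness on $I_\tau$ give $e\le C(F(\tau)+\tau^\theta e)$, with $C$ independent of $\tau$. For small $\tau$ the last term can be absorbed.
\end{proof}

\begin{remark}
The proof of \eqref{Rsmall} applies to any two elements of $\E(I_\tau)$ that agree with $z^0$ for $t\le0$ and have distance at most $1$ from it. By the contraction principle, every unforced strong solution can therefore be continued for a short time under any force of the above kind.
\end{remark}

\subsection{The leading part of the pressure}
Let $\rho$ now be the density at $t=0$. For a vector field $g\in L_p(K)$, extended by zero, we define $\Phi g\in H^1(\Omega)/\R$ by
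\begin{equation}\label{Phi}
\int_\Omega\rho^{-1}(\nabla\Phi g-g)\cdot\nabla\psi\,dx=0\qquad\forall\,\psi\in H^1(\Omega).
\end{equation}
The operator $\Phi$ is bounded. We have $\Delta\Phi g=\Div g$ in $\Omega\setminus\Sigma$, and the flux $\rho^{-1}\partial_\nu\Phi g$ is continuous across $\Sigma$ and vanishes on $\partial\Omega$. Moreover, $\Phi g$ is analytic up to $\Sigma$ from either side. Indeed, after flattening and reflection the transmission problem is an elliptic system with analytic coefficients and complementing boundary conditions, so that \cite[Section 6.7]{Morrey} applies.

\begin{lemma}\label{lem:pressure}
For small $\tau$ we have $\|\delta\pi-\Phi f\|_{L_p(0,\tau;L_2(\Omega)/\R)}\le C\tau^\theta F(\tau)$.
\end{lemma}
\begin{proof}
We argue by duality as in \cite[Cor.~3.2]{KPW}. Let $\eta\in L_2(\Omega)$ have mean zero, and let $\psi$ be the weak solution with mean zero of the Neumann problem for $-\Div(\rho^{-1}\nabla\psi)=\eta$. Then $\|\psi\|_{H^2(\Omega\setminus\Sigma)}\le C\|\eta\|_{L_2}$. We multiply the first equation of \eqref{diff} by $\rho^{-1}\nabla\psi$ and integrate over $\Omega\setminus\Sigma$.

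The field $\delta u-R_2$ is divergence free and vanishes on $\partial\Omega$. Hence
\[
\int\partial_t\delta u\cdot\nabla\psi=\int\partial_tR_2\cdot\nabla\psi.
\]
One integration by parts in each phase bounds the viscous term by $C\|\delta u\|_{W^1_\infty}\|\eta\|_{L_2}$. Furthermore,
\[
\int\rho^{-1}\nabla\delta\pi\cdot\nabla\psi=\int\eta\,\delta\pi-\int_\Sigma[\delta\pi]\rho^{-1}\partial_\nu\psi,\qquad\int\rho^{-1}f\cdot\nabla\psi=\int\eta\,\Phi f.
\]
Taking the supremum over $\|\eta\|_{L_2}\le1$, we obtain for almost all $t\in(0,\tau)$
\[
\|\delta\pi-\Phi f\|_{L_2(\Omega)/\R}\le C\bigl(\|R_1\|_{L_2}+\|\partial_tR_2\|_{L_2}+S(\tau)\bigr).
\]
The assertion follows from Lemma \ref{lem:Lip}.
\end{proof}

\subsection{The rank of a force}
For a harmonic polynomial $H$ and $g\in L_p(K)$ we define the moment
\[
\ell_H(g)=\int_Kg\cdot\nabla H\,dx.
\]
Linear polynomials give the components of the resultant $\int g\,dx$. From now on, $o(F(\tau))$ refers to the limit $\tau\searrow0$.

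\begin{definition}\label{def:rank}
A bounded linear operator $T$ from $L_p(K)$ to a Banach space $\X$ is \emph{negligible} if $\|Tf\|_{L_p(0,\tau;\X)}=o(F(\tau))$. The \emph{rank} of $f$ is the codimension, in the space of harmonic polynomials, of the subspace of those $H$ for which $\ell_H$ is negligible. If $F(\tau)=0$ for some $\tau>0$, the rank is zero.
\end{definition}

Forces of rank one and of infinite rank are given in section \ref{sec:examples}.

\begin{lemma}\label{lem:rank}
Let $T$ be negligible.

a) If $f$ has positive rank, there is $g\in\ker T$ such that $\Phi g$ is not constant on the boundary of any drop of $\Omega_1(0)$, nor on any nonempty open subset of $\Omega_2(0)\setminus K$.

b) If $f$ has infinite rank, then for every drop $D$ of $\Omega_1(0)$ the space $\{\Phi g|_{\partial D}:g\in\ker T\}$ has infinite dimension.
\end{lemma}
\begin{proof}
We first show that every functional $\ell\in L_p(K)^*$ that vanishes on $\ker T$ is negligible. Since $L_p(K)$ is reflexive, $\ell$ lies in the norm closure of the range of $T^*$. For every $\varepsilon>0$ we therefore have
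\[
|\ell(g)|\le\varepsilon\|g\|_{L_p}+C_\varepsilon\|Tg\|\qquad\forall\,g\in L_p(K),
\]
which proves the claim.

Next we show that all moments of $g$ vanish if $\Phi g$ equals a constant $c$ on one of the sets in a). If $\Phi g=c$ on $\partial D$, then $\Phi g=c$ in $D$, and the Cauchy data of $\Phi g-c$ from the outside vanish. In both cases unique continuation gives $\Phi g=c$ on the connected set $\Omega_2(0)\setminus K$. We test \eqref{Phi} with a function in $C_c^\infty(\Omega_2(0))$ that equals $H$ near $K$ and obtain
\[
\ell_H(g)=\int_K\nabla(\Phi g-c)\cdot\nabla H\,dx=0.
\]

If the rank is positive, some $\ell_H$ does not vanish on $\ker T$, and a) follows. Suppose that the space in b) has finite dimension. Then all $\ell_H$ vanish on a common subspace of finite codimension in $\ker T$. Hence $\ell_H|_{\ker T}=0$ for all $H$ in a subspace of finite codimension, and the rank is finite.
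\end{proof}

\section{Transparent points of the interface}\label{sec:transparent}
We now consider a second strong solution with the same $f$, $\rho_2$ and $\mu_2$. Its velocity and pressure are denoted by $v$ and $q$, and the other objects associated with it carry a prime. Let $x_0\in\Omega_2'(0)\setminus K$. We take a small ball $U$ around $x_0$ whose closure lies in $\Omega_2'(0)\setminus K$, and we choose the collar of $\Sigma'$ disjoint from it.

Let $Y$ be a quantity defined near $x_0$ on a fixed domain. We say that $Y$ is \emph{controlled} in a function space if, after shrinking $U$ and $\tau_0$, both $Y$ and $Y^0$ belong to this space over $I$, and the norm of $Y-Y^0$ over $I_\tau$ is at most $CF(\tau)$. For example, the product of quantities controlled in $L_\infty$ and in $L_p$ is controlled in $L_p$. The local parabolic estimates below need a cutoff in time only near $-\tau_0$, so their constants do not depend on $\tau$.

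\subsection{The outer flow and the interface}
\begin{lemma}\label{lem:interior}
For every $k$, the velocity $v$ is controlled in $W^1_p(C^k(\bar U))$ and $\nabla q$ is controlled in $L_p(C^k(\bar U))$. Moreover,
\begin{equation}\label{qasym}
\|\nabla(q-q^0-\Phi'f)\|_{L_p(0,\tau;C^k(\bar U))}=o(F(\tau)).
\end{equation}
\end{lemma}
\begin{proof}
We show by induction that $v$ is controlled in $W^1_p(W^m_p)\cap L_p(W_p^{m+2})$ and $\nabla q$ in $L_p(W^m_p)$. For $m=0$ this is Lemma \ref{lem:Lip}. If it holds for $m$, then $v$ is controlled in $L_\infty(W_\infty^{m+1})$. Hence $v\cdot\nabla v$ and $(\nabla v)^2$ are controlled in $L_p(W_p^{m+1})$. We apply the interior estimates for
\[
\Delta q=-\rho_2\operatorname{tr}\bigl((\nabla v)^2\bigr),\qquad\rho_2\partial_tv-\mu_2\Delta v=-\nabla q-\rho_2v\cdot\nabla v,
\]
in this order, to the forced flow, the unforced flow and their difference. This gives the statement for $m+1$, and the first assertion follows by Sobolev embedding.

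Since $\Phi'f$ is harmonic near $\bar U$, the function $r=q-q^0-\Phi'f$ satisfies $\|\nabla r\|_{L_p(0,\tau;C^{k+1})}\le CF(\tau)$. Now \eqref{qasym} follows from Lemma \ref{lem:pressure} and the inequality $\|\nabla r\|_{C^k}\le\varepsilon\|\nabla r\|_{C^{k+1}}+C_\varepsilon\|r\|_{L_2(U)/\R}$.
\end{proof}

We call $x_0$ \emph{transparent} if $x_0\in\Sigma$ and, for small $U$ and $|t|$,
\begin{equation}\label{transparent}
u=v\ \text{ in }U\cap\Omega_2(t),\qquad u^0=v^0\ \text{ in }U\cap\Omega_2^0(t).
\end{equation}
We assume this for the rest of the section. Every identity below holds near $x_0$ for both the forced and the unforced pair of solutions. Functions on $\Gamma(t)$ or $\Omega_1(t)$ are pulled back by $\Theta$, respectively $\Theta^0$, before norms are taken. We write $P=\Id-\nu\otimes\nu$, $\nabla_\Gamma=P\nabla$ and $D_t=\partial_t+u\cdot\nabla$. The derivative $D_t$ is tangential to the moving interface, so it acts on functions defined on $\Gamma(t)$.

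Let $\cP_0$ be the set of polynomials in the Cartesian components of $\nabla_\Gamma^j\nu$, $j\ge0$. Let $\cP$ be the set of polynomials in these and in the components of $\nabla^jv$, $j\ge0$. A tensor field on $\Gamma(t)$ belongs to $\cP_0$ or $\cP$ if its components are given by such polynomials, the same ones for the forced and the unforced flows. Both classes are closed under $\nabla_\Gamma$. A quantity $Y$ on $\Gamma(t)$ is called \emph{small} if $Y,Y^0\in L_p$ and
\[
\|\delta Y\|_{L_p((0,\tau)\times(\Sigma\cap U))}=o(F(\tau)).
\]

\begin{lemma}\label{lem:poly}
a) For every $k$, the function $h$ is controlled in $C^1(C^k)$, and each element of $\cP$ is controlled in $W^1_p(C^k)$. Elements of $\cP$ are small, and so are their products with small quantities.

b) If $Y\in\cP_0$, then $D_tY=\cL v$, where $\cL$ is a linear differential operator in $x$ with coefficients in $\cP_0$. For every such operator,
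\begin{equation}\label{DtL}
D_t(\cL v)+\rho_2^{-1}\cL\nabla q\in\cP.
\end{equation}

c) Let $\cB=\sum_{j=1}^kc_j\nabla^j$ have coefficients in $\cP_0$, and let $\cB_\Sigma$ be this operator on $\Sigma=\Gamma(0)$. If $\cB q$ is small, then $g\mapsto\cB_\Sigma\Phi'g\in L_p(\Sigma\cap U)$ is negligible.
\end{lemma}
\begin{proof}
a) Near $x_0$ we have $u=v$ on $\Gamma(t)$. The interface is therefore transported by the flow $X$ of $v$ with $X(0,y)=y$. By Lemma \ref{lem:interior} and Gronwall's inequality, $X$ is controlled in $C^1(C^k)$ for every $k$. The same follows for $h$ from
\[
h(t,s(X(t,y)))=d(X(t,y)),\qquad y\in\Sigma,
\]
since $y\mapsto s(X(t,y))$ is close to the identity. With Lemma \ref{lem:interior}, this shows that $Y\in\cP$ is controlled in $W^1_p(C^k)$. In particular,
\begin{equation}\label{supY}
\|\delta Y\|_{L_\infty}\le C\tau^{1-1/p}F(\tau),
\end{equation}
which gives the remaining assertions.

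b) For a scalar function $Y$ on a surface moving with velocity $v$ one has
\begin{align*}
D_t\nu&=-P(\nabla v)^\top\nu,\\
D_t\nabla_\Gamma Y&=\nabla_\Gamma D_tY-P(\nabla v)^\top\nabla_\Gamma Y+\bigl(\nu\cdot(\nabla v)\nabla_\Gamma Y\bigr)\nu.
\end{align*}
These formulas give the first assertion by induction. For \eqref{DtL} we use in addition $\rho_2\partial_tv=-\nabla q+\mu_2\Delta v-\rho_2v\cdot\nabla v$.

c) By \eqref{supY} and $\|\delta h\|_{L_\infty}\le C\tau F(\tau)$, the function $\delta(\cB q)$ differs from $(\cB(q-q^0))\circ\Theta$ by $o(F(\tau))$ in $L_p$. On $(0,\tau)$, both $\Theta$ and the coefficients differ from their values at $t=0$ by $O(\tau)$. By Lemma \ref{lem:interior} we may thus replace $(\cB(q-q^0))\circ\Theta$ by $\cB_\Sigma(q-q^0)$, and then by $\cB_\Sigma\Phi'f$, with errors $o(F(\tau))$.
\end{proof}

\subsection{The flow inside the drop}
For the rest of this section, $u$ and $\pi$ denote the restrictions to $\Omega_1(t)$, and traces are taken from $\Omega_1(t)$. The vorticity $\omega=\nabla u-\nabla u^\top$ satisfies $\Div\omega=\Delta u$, with the divergence taken row by row, and
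\begin{equation}\label{vort}
\lambda\Delta\omega=D_t\omega+Q(u),\qquad\lambda=\mu_1/\rho_1,\quad Q(u)=(\nabla u)^2-(\nabla u^\top)^2.
\end{equation}
Let $(C_m)$ be the statement that $\hat u$ is controlled in $L_p(W_p^{m+2})\cap L_\infty(W_p^{m+1})$ on $U\cap\Omega_1(0)$. By Lemma \ref{lem:Lip}, $(C_0)$ holds and $\hat u$ is controlled in $L_\infty(W^1_\infty)$.

\begin{lemma}\label{lem:inner}
Let $m\ge0$. Suppose that $(C_m)$ holds and that the trace of $\nabla^{m+1}u$ belongs to $\cP$. Then $(C_{m+1})$ holds and the trace of $\nabla^{m+1}\omega$ is small. If $m\ge1$, the equation obtained by applying $\nabla^{m-1}$ to \eqref{vort} holds on $\Gamma(t)$, with $D_t$ acting on the trace of $\nabla^{m-1}\omega$.
\end{lemma}
\begin{proof}
The function $Y=(\nabla^m\omega)\circ\Theta$ is controlled in $L_p(W^1_p)$ and solves
\[
\partial_tY-\lambda\,\cD\cdot\cD Y=(\partial_t\Theta\cdot\cD)Y-\bigl(\nabla^m(u\cdot\nabla\omega+Q(u))\bigr)\circ\Theta=:W
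\]
in the sense of distributions. The second term of $W$ is a sum of products $\nabla^iu\,\nabla^ju$ with $i+j=m+2$ and $i\le j$. Since $i\le\max(1,m)$, the first factor is controlled in $L_\infty$. Hence $W$ is controlled in $L_p$. The trace of $Y$ is controlled in $W^1_p(C^2)$ by Lemma \ref{lem:poly} a).

We use the local estimate for the parabolic Dirichlet problem,
\begin{equation}\label{local}
\|Y\|_{W^1_p(L_p)\cap L_p(W^2_p)}\le C\bigl(\|W\|_{L_p(L_p)}+\|Y|_\Sigma\|_{W^1_p(C^2)}+\|Y\|_{L_p(W^1_p)}\bigr),
\end{equation}
in which the left hand side is taken over a smaller neighbourhood. It follows from \cite[Chapter IV, \S9]{LSU} after subtracting an extension of the trace and multiplying by a cutoff function, because the weak solution of the resulting problem is unique. We apply \eqref{local} to $Y$, to $Y^0$ and then to $Y-Y^0$. The equation for the difference contains the additional term $\lambda(\cD\cdot\cD-\cD^0\cdot\cD^0)Y^0$, whose $L_p$-norm is at most $C\|\delta h\|_{L_\infty(C^2)}\le CF(\tau)$. Thus $Y$ is controlled in
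\[
W^1_p(L_p)\cap L_p(W^2_p)\hookrightarrow C^\theta(C^1).
\]
It follows that $\|\nabla(Y-Y^0)\|_{L_\infty}\le C\tau^\theta F(\tau)$. As $\|\delta M\|_{L_\infty}\le CS(\tau)$, the trace of $(\nabla^{m+1}\omega)\circ\Theta=\cD Y$ is small.

We have also shown that $\omega\circ\Theta$ is controlled in $L_p(W_p^{m+2})\cap L_\infty(W_p^{m+1})$. At each time, $\hat u$ solves
\[
\cD\cdot\cD\hat u=(\Div\omega)\circ\Theta,\qquad\hat u|_\Sigma=v\circ\Theta.
\]
By Lemma \ref{lem:poly} a), the coefficients and the boundary values are controlled in $L_\infty(C^k)$ for every $k$. The local elliptic boundary estimates, applied to $\hat u$, $\hat u^0$ and their difference, give $(C_{m+1})$.

If $m\ge1$, then $(\nabla^{m-1}\omega)\circ\Theta\in W^1_p(W^1_p)\cap L_p(W^3_p)$. Hence every term of its equation has a trace, and the trace commutes with $\partial_t$.
\end{proof}

We put $w=u-v$ in $U\cap\Omega_1(t)$. The interface conditions determine the Cauchy data of $w$.

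\begin{lemma}\label{lem:identities}
On $\Gamma(t)$ we have $w=0$ and
\begin{equation}\label{alpha}
\nabla w=\alpha\otimes\nu,\qquad\mu_1\alpha=2(\mu_2-\mu_1)PE(v)\nu.
\end{equation}
Moreover, $(C_1)$ holds, the trace of $\Delta u$ is small, and
\begin{multline}\label{key}
\Bigl(1-\frac{\rho_1}{\rho_2}\Bigr)\nabla_\Gamma q=P\Bigl(\mu_1\Delta u-\frac{\rho_1\mu_2}{\rho_2}\Delta v\Bigr)\\
+\nabla_\Gamma\bigl(2(\mu_2-\mu_1)\,\nu\cdot E(v)\nu+\sigma\kappa\bigr).
\end{multline}
\end{lemma}
\begin{proof}
By \eqref{transparent} and $[u]=0$ we have $w=0$ on $\Gamma(t)$. Hence $\nabla w=\alpha\otimes\nu$ with $\alpha=\partial_\nu w$, and $\alpha\cdot\nu=\Div w=0$. The outer pressure equals $q+c(t)$, so the stress condition reads
\[
2(\mu_2-\mu_1)E(v)\nu-\mu_1\alpha+(\pi-q-c)\nu=-\sigma\kappa\nu.
\]
Its tangential part is \eqref{alpha}, and its normal part is
\begin{equation}\label{normal}
\pi=q+c-2(\mu_2-\mu_1)\,\nu\cdot E(v)\nu-\sigma\kappa.
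\end{equation}
In particular, the trace of $\nabla u$ belongs to $\cP$. Lemma \ref{lem:inner} with $m=0$ shows that $(C_1)$ holds and that the trace of $\Delta u=\Div\omega$ is small.

The momentum equation in the drop can be written as
\[
\rho_1D_tw+\nabla\pi=\mu_1\Delta u-\rho_1D_tv.
\]
To take its tangential trace, we use local coordinates $(s_1,\dots,s_{n-1},d)$, pull back, and multiply by $e_i=\partial_{s_i}\Theta$. With $\hat w=w\circ\Theta$ we get
\begin{multline*}
\rho_1\partial_t(\hat w\cdot e_i)+\partial_{s_i}\hat\pi=\bigl((\mu_1\Delta u-\rho_1D_tv)\circ\Theta\bigr)\cdot e_i\\
+\rho_1\hat w\cdot\partial_te_i-\rho_1\bigl(((\hat u-\partial_t\Theta)\cdot\cD)\hat w\bigr)\cdot e_i.
\end{multline*}
The functions $\hat w\cdot e_i$ and $\hat\pi$ and the right hand side belong to $L_p(W^1_p)$. They are therefore continuous in $d$ with values in $L_p$ with respect to $(t,s)$, and the identity holds at $d=0$ in the sense of distributions. There $\hat w=0$, and $\hat u-\partial_t\Theta$ is tangential to $\Gamma(t)$. Hence
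\[
\nabla_\Gamma\pi=P(\mu_1\Delta u-\rho_1D_tv).
\]
We insert \eqref{normal} and the relation $\rho_2D_tv=\mu_2\Delta v-\nabla q$, which holds on $\Gamma(t)$, and obtain \eqref{key}.
\end{proof}

\subsection{A differential condition for the pressure}
\begin{proposition}\label{prop:B}
At a transparent point there is an operator $\cB$ as in Lemma \ref{lem:poly} c) such that $\cB q$ is small. It has the following form.
\begin{itemize}
\item[i)] If $\rho_1\ne\rho_2$, then $\cB q=\nabla_\Gamma q$.
\item[ii)] If $\rho_1=\rho_2$ and $\mu_1\ne\mu_2$, then $\cB q=\nabla_\Gamma\partial_\nu q$ plus terms of order one.
\item[iii)] If $\rho_1=\rho_2$ and $\mu_1=\mu_2$, then $\cB q=\nabla_\Gamma\Delta_\Gamma\partial_\nu q$ plus terms of order at most three.
\end{itemize}
\end{proposition}
\begin{proof}
Case i) follows from Lemma \ref{lem:identities}, since the right hand side of \eqref{key} is small.

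For the other cases we need two observations on traces. First, for $j\ge1$ and $Y\in L_p(W_p^{j+2})$,
\begin{equation}\label{rule}
\nabla^jY\in\cP\ \text{ and }\ \Delta\nabla^{j-1}Y\in\cP\quad\Longrightarrow\quad\nabla^{j+1}Y\in\cP,
\end{equation}
and the same holds with $\cP_0$. Indeed, each component of the symmetric tensor $\nabla^{j+1}Y$ with a tangential index is given by $\nabla_\Gamma\nabla^jY$. The purely normal component is then determined by $\Delta\nabla^{j-1}Y$. Second, the skew symmetry of $\omega$ gives
\begin{equation}\label{skew}
\nu\cdot\Delta u=\nu\cdot\Div\omega=\nu\cdot\Div_\Gamma\omega,
\end{equation}
and likewise for $w$ and its vorticity $\xi=\nabla w-\nabla w^\top$. We write $\omega_v=\omega-\xi$ for the vorticity of $v$.

\emph{Case ii).} The left hand side of \eqref{key} vanishes, so $P\Delta u\in\cP$. By \eqref{skew} we have $\Delta u\in\cP$, and \eqref{rule} gives $\nabla^2u\in\cP$. Lemma \ref{lem:inner} with $m=1$ shows that $D_t\omega=\lambda\Delta\omega-Q(u)$ is small on $\Gamma(t)$. The vorticity equation for $v$ gives $D_t\omega_v\in\cP$. Since $\alpha=\xi\nu$, it follows that $D_t\alpha$ is small. By \eqref{alpha} and \eqref{DtL}, so is
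\[
P(\nabla^2q)\nu=\nabla_\Gamma\partial_\nu q-(\nabla_\Gamma\nu)\nabla q.
\]

\emph{Case iii).} Now $w$, $\nabla w$ and $\xi$ vanish on $\Gamma(t)$. By \eqref{key} and \eqref{skew}, the trace of $\Delta w$ is
\[
\gamma:=-(\sigma/\mu_1)\nabla_\Gamma\kappa\in\cP_0.
\]
Consequently, on $\Gamma(t)$,
\begin{equation}\label{second}
\partial_j\partial_lw_i=\gamma_i\nu_j\nu_l,\qquad\partial_l\xi_{ij}=(\gamma_i\nu_j-\gamma_j\nu_i)\nu_l.
\end{equation}
We subtract the vorticity equations for $u$ and $v$ and differentiate $j$ times. This gives
\begin{equation}\label{Ej}
\lambda\Delta\nabla^j\xi=D_t\nabla^j\xi+W_j,
\end{equation}
where
\[
W_j=\nabla^j\bigl(w\cdot\nabla\omega_v+Q(v+w)-Q(v)\bigr)+\nabla^j(u\cdot\nabla\xi)-u\cdot\nabla\nabla^j\xi.
\]
The term $W_j$ is a polynomial in the derivatives of $v$ and in the derivatives of $w$ of order at most $j+1$. On $\Gamma(t)$ we have $W_0=0$, and $W_1$ is bilinear in $\nabla v$ and $\nabla^2w$.

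We apply Lemma \ref{lem:inner} four times. The application with index $m$ allows us to restrict \eqref{Ej} with $j=m-1$ to $\Gamma(t)$. We pass from $\xi$ to $w$ by means of \eqref{rule} and $\Delta w=\Div\xi$.
\begin{itemize}
\item By \eqref{second}, the lemma applies with $m=1$. We get $\Delta\xi=0$ on $\Gamma(t)$. Hence $\nabla^2\xi$ and $\nabla^3w$ belong to $\cP_0$.
\item The lemma now applies with $m=2$. By \eqref{second} and Lemma \ref{lem:poly} b),
\begin{equation}\label{Lv}
\lambda\Delta\nabla\xi=D_t\nabla\xi+W_1=\cL v
\end{equation}
for a linear operator $\cL$ with coefficients in $\cP_0$. Hence $\nabla^3\xi$ and $\nabla^4w$ belong to $\cP$.
\item The lemma applies with $m=3$. Since $\nabla^2\xi\in\cP_0$, we get $\Delta\nabla^2\xi\in\cP$. Hence $\nabla^4\xi$ and $\nabla^5w$ belong to $\cP$.
\item The lemma applies with $m=4$. Thus $\nabla^5\xi$ is small, and \eqref{Ej} with $j=3$ shows that $D_t\nabla^3\xi$ is small.
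\end{itemize}
In particular, $D_t(\cL v)=\lambda D_t\Delta\nabla\xi$ is small. By \eqref{DtL}, $\cL\nabla q$ is small.

It remains to find the principal part of $\cL$. We multiply the component $(i,j,l)$ of \eqref{Lv} by $\nu_j\nu_l$ and sum over $j$ and $l$. By \eqref{second}, the result is $D_t\gamma_i$ plus terms of order one in $v$. The formulas in the proof of Lemma \ref{lem:poly} b) show that $D_t\kappa$ equals $\Delta_\Gamma(v\cdot\nu)$ up to terms of order at most one. Hence
\[
D_t\gamma=-(\sigma/\mu_1)\nabla_\Gamma\Delta_\Gamma(v\cdot\nu)+\text{terms of order at most two in }v.
\]
Replacing $v$ by $\nabla q$ and dividing by $-\sigma/\mu_1$, we obtain the operator in iii).
\end{proof}

\section{Uniqueness results for the inverse problem}\label{sec:unique}
\subsection{Determination of the container, the interface and the flow}
We can now prove the main result.

\begin{theorem}\label{thm:main}
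Let $(u,\pi,\Gamma)$ and $(v,q,\Gamma')$ be strong solutions of \eqref{NS} on $J\ni0$ in containers $\Omega$ and $\Omega'$. Let them have the same constants $\rho_2,\mu_2$, and let the other constants be $(\rho_1,\mu_1,\sigma)$ and $(\rho_1',\mu_1',\sigma')$. Let both be driven by the same force $f\in L_p$, which vanishes for $t<0$ and outside a closed ball $K$. Let $B$ be an open ball, let $K\cup\bar B\subset\Omega_2(t)\cap\Omega_2'(t)$ for $t\in J$, and assume one of the following conditions.
\begin{itemize}
\item[(A)] $\rho_1\ne\rho_2$, $\rho_1'\ne\rho_2$, and $f$ has positive rank.
\item[(B)] $f$ has infinite rank.
\end{itemize}
If $u=v$ on $J\times B$, then for all $t\in J$
\[
\Omega=\Omega',\qquad\Gamma(t)=\Gamma'(t),\qquad u=v\ \text{ in }\Omega_2(t),
\]
and $\rho_1=\rho_1'$ unless the interface is empty. If in addition $\mu_1=\mu_1'$ and $\sigma=\sigma'$, then $u=v$ on $J\times\Omega$, and $\pi-q$ depends only on $t$.
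\end{theorem}
\begin{proof}
\emph{Step 1: consequences of the equality of the data.} We choose both collars disjoint from $K\cup\bar B$. The unforced velocities $u^0$ and $v^0$ agree in $B$ for $t\le0$. By Theorem \ref{thm:KPW} b), they agree on $I\times B$. Hence $\nabla\pi=\nabla q$ and $\nabla\pi^0=\nabla q^0$ there. By Lemma \ref{lem:pressure}, the operator
\[
T_0g=(\Phi g-\Phi'g)|_B\in L_2(B)/\R
\]
is negligible. Let $G(t)$ be the component of $\Omega_2(t)\cap\Omega_2'(t)$ that contains $B$. Since $\Phi g-\Phi'g$ is harmonic in $G(0)$,
\begin{equation}\label{samePhi}
\Phi g-\Phi'g\ \text{ is constant in }G(0)\qquad\forall\,g\in\ker T_0.
\end{equation}
In $\Omega_2(t)\cap\Omega_2'(t)$ the difference $u-v$ solves \eqref{Oseen} with $a_1=u$ and $a_2=v$. We apply Theorem \ref{thm:UC} to a neighbourhood of a path starting in $B$ and to a short time interval. This gives
\begin{equation}\label{sameu}
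u=v\ \text{ in }G(t),\qquad t\in J.
\end{equation}
The corresponding statement holds for the unforced flows.

\emph{Step 2: $\Omega_2(0)=\Omega_2'(0)$.} Suppose that this is false. The hypotheses are symmetric, so we may assume $G(0)\ne\Omega_2'(0)$. Since $\Omega_2'(0)$ is connected, there is a point $x_0\in\partial G(0)\cap\Omega_2'(0)$. It lies in $\partial\Omega_2(0)=\Sigma\cup\partial\Omega$, and hence outside $K$. For a small ball $U$ around $x_0$ and small $|t|$, the set $U\cap\Omega_2(t)$ is connected and contained in $\Omega_2'(t)$. A path in $G(0)$ from $B$ to $U$ remains in $G(t)$ for small $|t|$. Thus $U\cap\Omega_2(t)\subset G(t)$. The same argument applies to the unforced flows, so \eqref{transparent} holds.

Assume first that $x_0\in\partial\Omega$. Then $v$ and $v^0$ vanish on $U\cap\partial\Omega$ for small $|t|$. On this set the momentum equation gives
\[
\nabla(q-q^0)=\mu_2\Delta(v-v^0).
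\]
By Lemma \ref{lem:interior}, the right hand side is $O(\tau F(\tau))$ in $L_p$. Hence \eqref{qasym} shows that $g\mapsto\nabla\Phi'g|_{U\cap\partial\Omega}$ is negligible. For every $g$ in the kernel of this operator, the harmonic function $\Phi'g$ is constant in $U$, by uniqueness for the Cauchy problem. This contradicts Lemma \ref{lem:rank} a) for the second solution.

Thus $x_0$ is a transparent point on the boundary of a drop $D$ of $\Omega_1(0)$. By Proposition \ref{prop:B} and Lemma \ref{lem:poly} c), the operator
\[
Tg=\bigl(T_0g,\ \cB_\Sigma\Phi'g|_{U\cap\Sigma}\bigr)
\]
is negligible. Let $g\in\ker T$ and $\psi=\Phi g$. By \eqref{samePhi} we have $\cB_\Sigma\psi=0$ on $U\cap\Sigma$, where the derivatives are taken from $\Omega_2(0)$. The coefficients of $\cB_\Sigma$ belong to $\cP_0$, so they are defined and analytic on all of $\Sigma$. Since $\psi$ is analytic up to $\Sigma$ and $\partial D$ is connected,
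\begin{equation}\label{Bpsi}
\cB_\Sigma\psi=0\quad\text{on }\partial D.
\end{equation}
If $\rho_1\ne\rho_2$, this says that $\psi$ is constant on $\partial D$ for every $g\in\ker T$, which contradicts Lemma \ref{lem:rank} a).

If $\rho_1=\rho_2$, then (B) holds and $\psi$ is harmonic near $\bar D$. Let $r=1$ in case ii) of Proposition \ref{prop:B} and $r=3$ in case iii). The Dirichlet-to-Neumann operator of $D$ is elliptic of order one. Therefore the derivatives of $\psi$ of order at most $r$ are bounded in $L_2(\partial D)$ by $C\|\psi\|_{H^r(\partial D)}$, and \eqref{Bpsi} yields
\[
\|\psi\|_{H^{r+1}(\partial D)}\le C\bigl(\|\partial_\nu\psi\|_{H^r(\partial D)}+\|\psi\|_{L_2(\partial D)}\bigr)\le C\|\psi\|_{H^r(\partial D)}.
\]
By Rellich's theorem, the traces $\psi|_{\partial D}$ form a space of finite dimension. This contradicts Lemma \ref{lem:rank} b).

\emph{Step 3: the wall and the density.} We now have $G(0)=\Omega_2(0)=\Omega_2'(0)$. Let $D$ be a drop of $\Omega_1(0)$. By Lemma \ref{lem:rank} a), there is $g\in\ker T_0$ such that $\Phi g$ is not constant in $D$. Its flux on $\partial D$ does not vanish identically, and by \eqref{samePhi} it equals the flux of $\Phi'g$. Hence $\partial D$ is not a component of $\partial\Omega'$, so it is a component of $\Sigma'$. By symmetry, $\Sigma=\Sigma'$ and $\Omega=\Omega'$.

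The function $\Phi g-\Phi'g$ is harmonic in $D$ and constant on $\partial D$. Thus $\Phi g$ and $\Phi'g$ have the same normal derivative from inside $D$, and this derivative is not zero. Since their fluxes agree as well, $\rho_1=\rho_1'$.

\emph{Step 4: other times.} The set of $t\in J$ with $\Gamma(t)=\Gamma'(t)$ is relatively closed and contains $0$. Let $t_1$ belong to it. For $t$ near $t_1$, both interfaces are graphs over one smooth hypersurface. Hence $\Omega_2(t)\cap\Omega_2'(t)$ is connected and equals $G(t)$.

Consider the trajectories of $u$ and $v$ through a point of $\Omega_2(t_1)$. They stay in $\Omega_2(t)$ and $\Omega_2'(t)$, respectively. If they meet at some time, they meet in $G(t)$, and by \eqref{sameu} they coincide near that time. They therefore coincide on an interval around $t_1$ that does not depend on the starting point. On this interval $\Omega_2(t)=\Omega_2'(t)$. We conclude that $\Gamma(t)=\Gamma'(t)$ and $u=v$ in $\Omega_2(t)$ for all $t\in J$.

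\emph{Step 5: the flow in the drops.} Let $\mu_1=\mu_1'$ and $\sigma=\sigma'$. We normalize the pressures so that $w=u-v$ and $r=\pi-q$ both vanish in $\Omega_2(t)$. By the interface conditions, the traces of $w$ and $(2\mu_1E(w)-r\Id)\nu$ from $\Omega_1(t)$ vanish. Hence $(w,r)$ is a weak solution of \eqref{Oseen} in all of $J\times\Omega$, with the constants $\rho_1,\mu_1$ and with $a_1=u$, $a_2=v$. Theorem \ref{thm:UC} gives $w=0$, and then $r=0$.
\end{proof}

\subsection{Admissible forces and boundary measurements}\label{sec:examples}
For fluids of different densities, the dependence of the force on time is arbitrary.

\begin{corollary}
Let $f=a(t)g(x)$, where $a\in L_p(J)$ is not zero and vanishes near the left endpoint of $J$. Let $g\in L_p(K)$ satisfy $\int g\,dx\ne0$, or more generally $\ell_H(g)\ne0$ for some harmonic polynomial $H$. Then the conclusions of Theorem \ref{thm:main} hold for this force whenever $\rho_1\ne\rho_2$ and $\rho_1'\ne\rho_2$.
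\end{corollary}
\begin{proof}
We translate time so that $0=\inf\operatorname{supp}a$. Then $F(\tau)>0$ for $\tau>0$, and
\[
\|\ell_H(f)\|_{L_p(0,\tau)}=\frac{|\ell_H(g)|}{\|g\|_{L_p}}\,F(\tau).
\]
Thus $f$ has rank one.
\end{proof}

\begin{corollary}
For every closed ball $K$ there is a force $f\in C_c^\infty(\R\times\R^n)$, supported in $[0,1]\times K$, for which the conclusions of Theorem \ref{thm:main} hold for all containers, solutions and material constants. The same is true of every nonzero multiple of $f$.
\end{corollary}
\begin{proof}
Let $H_1,H_2,\dots$ be a basis of the harmonic polynomials modulo constants. Let $\zeta\ge0$ be a nonzero smooth function supported in $K$, and put $g_j=\zeta\nabla H_j$. If $H$ is not constant, then $\ell_H(\zeta\nabla H)>0$, so $\ell_H(g_j)\ne0$ for some $j$.

Let $j(k)$, $k\ge1$, take every positive integer value infinitely often. We set
\[
f=\sum_{k\ge1}a_k(t)g_{j(k)}(x),\qquad0\ne a_k\in C_c^\infty((2^{-k-1},2^{-k})).
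\]
We take the $a_k$ so small that the series converges in $C^\infty$ and that the $L_p$-norm of each term is at most half that of the preceding one. Then $F(2^{-k})\le2\|a_k\|_{L_p}\|g_{j(k)}\|_{L_p}$, and therefore
\[
\|\ell_H(f)\|_{L_p(0,2^{-k})}\ge\frac{|\ell_H(g_{j(k)})|}{2\|g_{j(k)}\|_{L_p}}\,F(2^{-k}).
\]
Hence $\ell_H$ is negligible only for constant $H$, and $f$ has infinite rank.
\end{proof}

\begin{remark}
The assumption of positive rank cannot be dropped. Let $f=a(t)\nabla\psi$ with a smooth function $\psi$ supported in $K$, which includes the case $f=0$. This force has rank zero. Every finite family of disjoint closed balls in $\Omega\setminus K$ then gives a solution of \eqref{NS} with $u=0$.
\end{remark}

\begin{remark}
The velocity in $B$ may be replaced by the traction on a piece of the wall. Suppose that $\Omega\cap O=\Omega'\cap O$ for a ball $O$ centered on $\partial\Omega$, and that the two tractions agree on $J\times(O\cap\partial\Omega)$. Fix an interval $J_1\Subset J$ containing $0$, and shrink $O$ so that it meets no drop during $J_1$. The extension of $(u-v,\pi-q)$ by zero solves \eqref{Oseen} in $J_1\times O$. By Theorem \ref{thm:UC}, $u=v$ in $O\cap\Omega$, and Theorem \ref{thm:main} applies on $J_1$.
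\end{remark}

\end{document}
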